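\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Reduction of singularities by Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{con}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\rat}{\dashrightarrow}

\begin{document}

\begin{abstract}
We prove that every reduced hypersurface of $\P^n$ is sent, by a suitable
Cremona transformation, to a hypersurface whose normalisation has only
abelian quotient singularities. The normalisation can be made to dominate
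any assigned birational model. The same method writes every Cremona
transformation as a quotient of two transformations under which the total
transform of each point has dimension at most one.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\P^n$ be a reduced hypersurface. A classical problem asks how
far the singularities of $X$ can be simplified by Cremona transformations of
the ambient space. For $n=2$ Noether's theorem produces a curve with ordinary
multiple points, see \cite[Chapter 1]{Ko}. From $n=3$ on the singularities are
of two kinds. Some disappear on the normalisation, and in general they cannot
be avoided. The others survive it, and they are the main obstacle. For
surfaces the problem was studied by Levi, \cite{Le}, and Chisini, \cite{Ch}. A
critical account of this work is in \cite[Chapter I]{Za}. We are not aware of
any general result for $n\geq4$. Hironaka's theorem does not give one, since
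a map from a resolution back to $\P^n$ contracts subvarieties and creates new
singularities. The problem is special to hypersurfaces. A subvariety of
codimension at least two is Cremona equivalent to a general projection of a
smooth model, \cite{MP1}, while for hypersurfaces the Noether--Fano
inequalities forbid this, \cite{MP2}.

In this paper we remove the singularities of the second kind, in every
dimension, up to finite quotients. By Theorem \ref{th:main} every reduced
hypersurface has a Cremona transform $X'$ whose normalisation has only
abelian quotient singularities. Moreover $X'$ has an embedded orbifold
resolution which is finite on the strict transform of $X'$. As a consequence
the adjoint conditions imposed by $X'$ reduce to those of its conductor, a
Cohen--Macaulay scheme of pure codimension two, Corollary \ref{cor:adj}.
Furthermore any rational map on $X$ can be made a morphism by a Cremona
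transformation followed by normalisation, Corollary \ref{cor:cofinal}. We do
not prove that the quotient singularities can be avoided, nor that the
multiple loci of $X'$ can be made ordinary. See Remark \ref{rem:open} for the
point where the former enter.

A birational morphism onto $\P^n$ with a fibre of dimension two contracts a
curve on every ample divisor. So one wants a large supply of morphisms whose
fibres are at most curves. The classical bilinear transformations, \cite{SR},
have planes among their fibres as soon as $n\geq6$. Cremona transformations
with a smooth connected base locus of codimension two exist only for
$n\leq5$, \cite{ESB}. We proceed in two steps. First we dominate a given model
of $\P^n$ with a tower of equidimensional fibrations in rational curves.
Resolving by fibrations in curves is the method of de Jong, \cite{dJ},
Abramovich--de Jong, \cite{AdJ}, and Bogomolov--Pantev, \cite{BP}, and we use
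it in the form given by Abramovich and Karu, \cite{AK}. Then we impose one
general equation for each floor of the tower. The equation has degree one on
the fibres of that floor, and this makes the resulting map birational. It has
high degree on the floors below, and this keeps the fibres of the map one
dimensional. The construction applies to any rational variety. In Theorem
\ref{th:cm} we use it to show that the Cremona group is generated by
transformations whose base scheme, after integral closure, is
Cohen--Macaulay of pure codimension two.

\section{Notations and preliminaries}

The ground field is algebraically closed of characteristic zero, and
$n\geq2$. Varieties are irreducible. Hypersurfaces are reduced, but may be
reducible.

\begin{definition}
Let $X\subset\P^n$ be a hypersurface. A \emph{Cremona transform} of $X$ is
its image under a birational map $\P^n\rat\P^n$ which is an isomorphism at
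the generic point of each component of $X$.
\end{definition}

\begin{definition}
A variety $W$ of dimension $n$ has \emph{abelian quotient singularities} if
at each closed point it is formally isomorphic to $\A^n/G$ at the origin, for
a finite group $G$ of diagonal matrices. A reduced divisor $D\subset W$ is
\emph{orbifold smooth} if, at each point of $D$, the isomorphism can be chosen
to send $D$ to the image of a coordinate hyperplane.
\end{definition}

Quotient singularities are normal and rational, hence Cohen--Macaulay. An
orbifold smooth divisor is normal and has abelian quotient singularities.

We use toroidal embeddings $U_Y\subset Y$ as in \cite{KKMS} and
\cite[Section 1]{AK}. They are always without self-intersections, and
$Y\setminus U_Y$ is called the boundary. The strata $O_\sigma$ are smooth and
are indexed by the cones $\sigma$ of a conical complex. The codimension of
$O_\sigma$ is $\dim\sigma$, so the rays correspond to the components of the
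boundary. We say that $Y$ is \emph{simplicial} if all the cones are. In this
case at a point of $O_\sigma$ the variety is formally isomorphic to
\begin{equation}\label{eq:local}
(\A^a/G)\times\A^{\dim Y-a},\qquad a=\dim\sigma,
\end{equation}
with $G$ finite and diagonal. The stratum is $\{0\}\times\A^{\dim Y-a}$, and the
boundary components are the images of the $a$ coordinate hyperplanes.

Toroidal morphisms are always dominant. In characteristic zero they are the
dominant morphisms which are log smooth for the log structures given by the
boundaries, see \cite[Theorem 3.5]{Ka1} and \cite{ADK}. Let $\pi:Y\to C$ be
toroidal, let $\sigma$ be a cone of $Y$, and let $\tau$ be the smallest cone
of $C$ containing its image. In local toric models $O_\sigma\to O_\tau$ is a
surjective homomorphism of tori. Hence its nonempty fibres have dimension
\begin{equation}\label{eq:fibre}
\dim Y-\dim C+\dim\tau-\dim\sigma.
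\end{equation}
A boundary component is \emph{horizontal} if it dominates $C$, that is if its
ray is sent to zero.

Our main tool is the following result, \cite[Theorem 2.1 and Proposition 4.4]{AK}.

\begin{theorem}[Abramovich--Karu]\label{th:AK}
Let $Z\to T$ be a surjective morphism of projective varieties with
geometrically integral generic fibre, and let $S\subsetneq Z$ be closed. There
are projective toroidal embeddings $Z'$, $B$ and birational morphisms
$Z'\to Z$, $B\to T$ with the following properties. The induced map $Z'\to B$ is
an equidimensional toroidal morphism, and the preimage of $S$ is contained in
the boundary of $Z'$.
\end{theorem}

We need two standard complements, and we include their proofs.

\begin{lemma}\label{lem:bc}
Let $Z'\to B$ be a toroidal morphism of projective toroidal embeddings. Let
$C$ be a projective toroidal embedding and $C\to B$ a birational morphism
sending $U_C$ into $U_B$. Let $Y$ be the normalisation of the component of
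$Z'\times_BC$ that dominates $C$. Then $U_{Z'}\times_{U_B}U_C\subset Y$ is a
toroidal embedding, and $Y\to C$ is toroidal.
\end{lemma}

\begin{proof}
The hypothesis on $U_C$ makes $C\to B$ a morphism of log schemes. Let $Y'$ be
the fibre product of $Z'$ and $C$ over $B$ in the category of fine and
saturated log schemes. It is finite over $Z'\times_BC$. Log smoothness is
stable under this base change, \cite{Ka1}, \cite{Og}. So $Y'$ is log smooth over
$C$, and hence over the ground field. By \cite{Ka2} it is normal, and the open
set $U$ where its log structure is trivial is dense and defines a toroidal
embedding. There are no self-intersections, because all the log structures
have charts in the Zariski topology. Finally $U=U_{Z'}\times_{U_B}U_C$ is smooth
over $U_C$, with the same generic fibre as $U_{Z'}\to U_B$. Thus $Y'$ is
irreducible, and $Y'=Y$.
\end{proof}

\begin{lemma}\label{lem:simp}
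Let $Y\to C$ be a toroidal morphism of projective toroidal embeddings, all of
whose fibres have dimension one. Assume that $C$ is simplicial. Then there is
a projective toroidal modification $Y'\to Y$ such that
\begin{itemize}
\item[a)] $Y'$ is simplicial, and all fibres of $Y'\to C$ have dimension one;
\item[b)] the horizontal boundary components of $Y'$ are pairwise disjoint and
finite over $C$.
\end{itemize}
\end{lemma}

\begin{proof}
By equation (\ref{eq:fibre}) each ray of $Y$ is sent either to zero or onto a
ray of $C$. Perform in turn the star subdivisions at all the rays of $Y$. This
gives a projective simplicial subdivision without new rays, as in
\cite[Proposition 11.1.7]{CLS}. Let $Y'\to Y$ be the associated modification.

Let $\sigma$ be a cone of $Y'$ with $h$ horizontal rays. Its image lies in a
simplicial cone of $C$. The images of the other $\dim\sigma-h$ rays span a face
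of that cone, hence $\dim\tau\leq\dim\sigma-h$. By equation (\ref{eq:fibre})
the fibres of $O_\sigma\to C$ have dimension at most $1-h$. This gives a). It
also shows that $h\leq1$, and that the strata with $h=1$ have finite fibres.
This gives b).
\end{proof}

\section{Towers of curves}

In this section we replace a rational variety with a model built from
equidimensional fibrations in rational curves.

\begin{definition}
A \emph{tower} of height $r$ is a sequence of surjective morphisms of normal
projective varieties
$$Y_r\stackrel{\pi_r}{\longrightarrow}Y_{r-1}\longrightarrow\cdots
\longrightarrow Y_1\stackrel{\pi_1}{\longrightarrow}Y_0=\{\mathrm{point}\}$$
such that for each $i$
\begin{itemize}
\item[i)] all fibres of $\pi_i$ have dimension one, and the general fibre is
$\P^1$;
\item[ii)] there is a globally generated line bundle $M_i$ on $Y_i$ of degree
one on the general fibre of $\pi_i$.
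\end{itemize}
\end{definition}

The special fibres may be reducible or non reduced, and $M_i$ may be trivial on
some of their components.

\begin{example}\label{ex:flag}
Blow up in $\P^r$ a point, then the strict transform of a line through it, and
so on along a flag of linear spaces up to codimension two. The result is an
iterated $\P^1$-bundle, hence the top of a tower of height $r$.
\end{example}

\begin{proposition}\label{pro:tower}
Let $Z$ be a projective variety with a birational morphism $Z\to(\P^1)^r$, and
let $S\subsetneq Z$ be closed. Then there are a tower of height $r$ and a
birational morphism $Y_r\to Z$ such that
\begin{itemize}
\item[a)] $\pi_r$ is birational to the projection of $(\P^1)^r$ on the first
$r-1$ factors;
\item[b)] $Y_r$ is a simplicial toroidal embedding, whose boundary contains the
preimage of $S$;
\item[c)] the boundary components dominating $Y_{r-1}$ are pairwise disjoint
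and finite over $Y_{r-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
We argue by induction on $r$. For $r=1$ take $Y_1=Z=\P^1$, with boundary $S$.

Let $r\geq2$. The generic fibre of $Z\to(\P^1)^{r-1}$ is birational to a
projective line, so Theorem \ref{th:AK} applies. Let $Z'\to B$ be the
resulting equidimensional toroidal morphism. Apply the induction hypothesis to
$B\to(\P^1)^{r-1}$ and to the boundary of $B$. We get a tower of height $r-1$
and a birational morphism $Y_{r-1}\to B$. The variety $Y_{r-1}$ is simplicial
toroidal, and $U_{Y_{r-1}}$ is sent into $U_B$.

Let $Y\to Y_{r-1}$ be the toroidal morphism given by Lemma \ref{lem:bc}. Its
fibres have dimension one, because $Y$ is finite over $Z'\times_BY_{r-1}$. Let
$Y_r\to Y$ be the modification of Lemma \ref{lem:simp}. Then a) and c) hold by
construction. The open set $U_{Y_r}$ is sent into $U_{Z'}$, and this gives b).
Since $Y_r$ is normal, a) shows that the general fibre of $\pi_r$ is $\P^1$. As
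$M_r$ we take the pull back of $\O(1)$ from the last factor of $(\P^1)^r$.
\end{proof}

\section{Multilinear transformations}

Our next aim is to map the top of a tower of height $n$ to $\P^n$.

\begin{con}\label{con:W}
Fix a tower of height $n$, and a very ample line bundle $A_i$ on each $Y_i$.
The line bundles
$$L_i:=M_i\otimes\pi_i^*A_{i-1}^{\otimes n},\qquad i=1,\dots,n,$$
are globally generated. Let $x_0,\dots,x_n$ be coordinates on $\P^n$, and
choose general sections
$$s_i=\sum_{j=0}^ns_{ij}x_j\in H^0(Y_i,L_i)\otimes H^0(\P^n,\O(1)).$$
We keep the same names for the pull backs of $L_i$ and $s_i$ to the higher
floors. Set $W_0=\P^n$ and
$$W_i:=\{s_1=\cdots=s_i=0\}\subset Y_i\times\P^n.$$
These schemes are reduced, by Bertini's theorem. Let $W:=W_n$, and let
$$p:W\to Y_n,\qquad q:W\to\P^n$$
be the two projections.
\end{con}

\begin{theorem}\label{th:W}
Let $D\subset Y_n$ be a reduced divisor, possibly empty, which is finite over
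$Y_{n-1}$. For a general choice of the sections $s_i$ the following hold.
\begin{itemize}
\item[i)] $W$ is irreducible, $p$ and $q$ are birational, and $p^{-1}(D)$ is
the strict transform of $D$.
\item[ii)] Every fibre of $q$ has dimension at most one.
\item[iii)] The restriction of $q$ to $p^{-1}(D)$ is finite.
\item[iv)] Assume that $Y_n$ is simplicial toroidal and $D$ is a disjoint union
of boundary components. Then $W$ has abelian quotient singularities and
$p^{-1}(D)$ is orbifold smooth.
\end{itemize}
\end{theorem}

The factor $A_{i-1}^{\otimes n}$ enters only through the following lemma. For
a closed set $T\subset Y_i\times\P^n$ and a point $x\in\P^n$ we denote by
$T_x\subset Y_i$ the fibre over $x$.

\begin{lemma}\label{lem:cut}
Let $T\subset Y_i\times\P^n$ be closed and let $e\geq0$. Assume that for every
$x\in\P^n$ we have $\dim T_x\leq e+1$, and that no $(e+1)$-dimensional
component of $T_x$ is contracted to a point by $\pi_i$. Then a general $s_i$
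satisfies
$$\dim\big(T_x\cap\{s_i(x)=0\}\big)\leq e\qquad\mbox{for every }x\in\P^n.$$
\end{lemma}

\begin{proof}
Let $V=H^0(Y_i,L_i)\otimes H^0(\P^n,\O(1))$. Let $\Sigma\subset\P^n\times V$ be
the set of pairs $(x,s)$ for which the intersection has dimension $e+1$. It is
closed, by semicontinuity of the fibre dimension for proper morphisms. A pair
$(x,s)$ lies in $\Sigma$ exactly when $s(x)$ vanishes on one of the finitely
many $(e+1)$-dimensional components of $T_x$.

Let $\Gamma$ be such a component. Since $\pi_i(\Gamma)$ is not a point, we can
choose $n+1$ points of $\Gamma$ with distinct images in $Y_{i-1}$. These images
impose independent conditions on the sections of $A_{i-1}^{\otimes n}$. A
general section of $M_i$ vanishes at none of the chosen points. Hence they
impose independent conditions on $H^0(Y_i,L_i)$. The evaluation at $x$ maps $V$
onto $H^0(Y_i,L_i)$, so the fibre of $\Sigma$ over $x$ has codimension at least
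$n+1$ in $V$. This holds for every $x$, therefore
$$\dim\Sigma\leq n+\dim V-(n+1)<\dim V.$$
Thus the image of $\Sigma$ in $V$ is a proper closed subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:W}]
i) The fibre of $W_i\to Y_i$ over a point is the projectivised kernel, at that
point, of the matrix
$$(s_{lj}):\O_{Y_i}^{\oplus n+1}\longrightarrow L_1\oplus\cdots\oplus L_i.$$
This is a general section of a globally generated vector bundle. Fix a
subvariety $R\subset Y_i$. For $c\geq1$ the locus of $R$ where the matrix has
rank $i-c$ has codimension at least $c(n-i+1+c)$, \cite{Kl}. Over this locus the
fibres are projective spaces of dimension $n-i+c$. So its preimage has
dimension at most
$$\dim R+n-i-c(n-i+c)<\dim R+n-i.$$
On the other hand the preimage of $R$ is defined by $i$ equations in
$R\times\P^n$, so each of its components has dimension at least $\dim R+n-i$.
Hence the preimage of $R$ is irreducible, and it is a $\P^{n-i}$-bundle over a
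dense open subset of $R$.

Taking $R=Y_i$ we see that $W_i$ is irreducible of dimension $n$ and dominates
$Y_i$, and that $p$ is birational. Taking $i=n$ and as $R$ the components of
$D$, we get the statement on $p^{-1}(D)$.

Consider now $W_{i-1}\times_{Y_{i-1}}Y_i\to W_{i-1}$. Since $W_{i-1}$ dominates
$Y_{i-1}$, the generic fibre is a smooth curve of genus zero on which $L_i$ has
degree one. The section $s_i$ is not identically zero on this curve, because
$\dim W_i=\dim W_{i-1}$. So its zero scheme is a single rational point, and
$W_i\to W_{i-1}$ is birational. The morphism $q$ is the composition of these
morphisms.

ii) Let $F_i(x)\subset Y_i$ be the fibre of $W_i$ over $x\in\P^n$. Then
$$F_i(x)=\pi_i^{-1}\big(F_{i-1}(x)\big)\cap\{s_i(x)=0\}.$$
We prove by induction on $i$ that $\dim F_i(x)\leq1$ for every $x$. This is
clear for $i=0$. Assume it for $i-1$. The fibres of $\pi_i$ are curves. Hence
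$\pi_i^{-1}(F_{i-1}(x))$ has dimension at most two, and none of its two
dimensional components is contracted to a point. The closed set
$T=W_{i-1}\times_{Y_{i-1}}Y_i$ does not depend on $s_i$, and Lemma
\ref{lem:cut} with $e=1$ completes the induction.

iii) Let $T=W_{n-1}\times_{Y_{n-1}}D$. It does not depend on $s_n$. Since $D$
is finite over $Y_{n-1}$, each $T_x$ is finite over $F_{n-1}(x)$. So
$\dim T_x\leq1$, and no curve in $T_x$ is contracted by $\pi_n$. By Lemma
\ref{lem:cut}, with $e=0$, the proper morphism $p^{-1}(D)\to\P^n$ has finite
fibres.

iv) The product $Y_n\times\P^n$ is simplicial toroidal, with strata
$O_\sigma\times\P^n$. The scheme $W$ is the zero locus of a general section of
a globally generated bundle of rank $n$. By Bertini's theorem this section is
transversal to zero on each stratum.

Fix a closed point of $W$. By (\ref{eq:local}) the complete local ring of
$Y_n\times\P^n$ at this point is $\Lambda[[t_1,\dots,t_b]]$. Here $\Lambda$ is
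the complete local ring of $\A^a/G$ at the origin, and the $t_j$ restrict to
coordinates on the stratum. Let $f_1,\dots,f_n$ be the local equations of $W$.
By transversality, after reordering the $t_j$, the functions
$f_1,\dots,f_n,t_{n+1},\dots,t_b$ also restrict to coordinates on the stratum.
They can therefore be taken as power series variables over $\Lambda$. Thus the
complete local ring of $W$ is $\Lambda[[t_{n+1},\dots,t_b]]$. If the point lies
over $D$, it lies over exactly one component of $D$. The ideal of this
component is extended from the ideal of a coordinate hyperplane in $\Lambda$.
Hence $p^{-1}(D)$ is orbifold smooth.

Each of the above conditions on $(s_1,\dots,s_n)$ is constructible and dense,
so they hold simultaneously for a general choice.
\end{proof}

\begin{remark}\label{rem:smooth}
If $D$ is smooth, then Bertini's theorem on $D\times\P^n$ shows that
$p^{-1}(D)$ is smooth. No assumption on the singularities of the tower is needed
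for this.
\end{remark}

\section{Hypersurfaces}

We can now put the two constructions together.

\begin{theorem}\label{th:main}
Let $X\subset\P^n$ be a reduced hypersurface, and let $Z\to\P^n$ be any
birational morphism from a projective variety. There are a projective variety
$W$ and birational morphisms $W\to Z$ and $q:W\to\P^n$ with the following
properties, where $X_W\subset W$ is the strict transform of $X$ under
$W\to Z\to\P^n$.
\begin{itemize}
\item[a)] $W$ has abelian quotient singularities and $X_W$ is orbifold smooth.
\item[b)] Every fibre of $q$ has dimension at most one.
\item[c)] $X':=q(X_W)$ is a Cremona transform of $X$, and $q:X_W\to X'$ is its
normalisation.
\end{itemize}
In particular $X$ has a Cremona transform whose normalisation has only abelian
quotient singularities.
\end{theorem}

\begin{proof}
Choose coordinates such that $o=[0:\dots:0:1]$ does not lie on $X$. The
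functions $x_1/x_0,\dots,x_n/x_0$ define a birational map $Z\rat(\P^1)^n$.
Replacing $Z$ with the graph of this map, we may assume that it is a morphism.
Let $S\subset Z$ be the strict transform of $X$, and take a tower as in
Proposition \ref{pro:tower}.

Let $D\subset Y_n$ be the strict transform of $X$. It is a union of boundary
components. The morphism $\pi_n$ is birational to the projection from $o$, and
this projection is finite on $X$. So every component of $D$ dominates
$Y_{n-1}$. By Proposition \ref{pro:tower} c) these components are disjoint, and
$D$ is finite over $Y_{n-1}$.

Apply Theorem \ref{th:W} to this tower and to $D$. We get $W$, with
$X_W=p^{-1}(D)$, satisfying a) and b). Moreover $q$ is finite on $X_W$, so the
image of each component of $X_W$ is a divisor. A projective birational
morphism onto $\P^n$ is an isomorphism over the generic point of every divisor.
This applies both to $q$ and to $W\to Z\to\P^n$. Therefore $X'$ is a Cremona
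transform of $X$, and $X_W\to X'$ is finite and birational. Since $X_W$ is
normal, this proves c).
\end{proof}

The freedom in the choice of $Z$ shows that Cremona transformations and
normalisation reach beyond every birational model of $X$.

\begin{corollary}\label{cor:cofinal}
Let $X\subset\P^n$ be an irreducible hypersurface, and let $g:X\rat T$ be a
rational map to a projective variety. Then $X$ has a Cremona transform whose
normalisation has abelian quotient singularities, and on whose normalisation
$g$ is a morphism. In particular the normalisation can be made to dominate any
projective birational model of $X$.
\end{corollary}

\begin{proof}
Embed $T$ in a projective space. Then $g$ is given by forms of equal degree, not
all vanishing on $X$. Let $Z\to\P^n$ be the blow up of the ideal they generate.
The map $g$ is a morphism on the strict transform of $X$ in $Z$, and hence on
$X_W$.
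\end{proof}

Let $X'\subset\P^n$ be a hypersurface and $\rho:\widehat X\to X'$ a resolution.
The \emph{adjoint ideal} $\mathfrak a\subset\O_{X'}$ is defined by
$\rho_*\omega_{\widehat X}=\mathfrak a\cdot\omega_{X'}$. It expresses the
conditions that the adjoint hypersurfaces must satisfy. In general these
include conditions at isolated points, or along other subvarieties of small
dimension. The next result removes all of them.

\begin{corollary}\label{cor:adj}
Every reduced hypersurface of $\P^n$ has a Cremona transform $X'$ whose
adjoint ideal is the conductor of the normalisation. The scheme defined by
this ideal is either empty or Cohen--Macaulay of pure dimension $n-2$.
\end{corollary}

\begin{proof}
Take $X'$ as in Theorem \ref{th:main}, with normalisation $\nu:X_W\to X'$ and
conductor $\mathfrak c\subset\O_{X'}$. Since $X_W$ has rational singularities,
duality for the finite morphism $\nu$ gives
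$$\rho_*\omega_{\widehat X}=\nu_*\omega_{X_W}
=\mathcal{H}om(\nu_*\O_{X_W},\omega_{X'})=\mathfrak c\cdot\omega_{X'}.$$
The sheaf $\omega_{X_W}$ is Cohen--Macaulay and $\omega_{X'}$ is invertible. So
$\mathfrak c$, like $\O_{X'}$, has depth $n-1$ at every closed point. Hence
$\O_{X'}/\mathfrak c$ has depth at least $n-2$ at every closed point of its
support, and this support has dimension at most $n-2$.
\end{proof}

In Theorem \ref{th:main} one cannot dispense with the normalisation, nor bound
the multiplicities of $X'$ in terms of $n$. This follows from the
Noether--Fano argument for pairs of Mella and Polastri,
\cite[Lemma 2.2]{MP2}, which we use in the following form.

\begin{proposition}\label{pro:NF}
Let $X\subset\P^n$ be an irreducible hypersurface of degree $d$, all of whose
points have multiplicity less than $d/(n+1)$. Then a Cremona transform $X'$ of
$X$ is either projectively equivalent to $X$, or has a point of multiplicity
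at least $d/(n+1)$.
\end{proposition}

\begin{proof}
Let $\mu$ be the largest multiplicity of a point of $X$ or $X'$, and assume
that $\mu<d/(n+1)$. The divisors $\frac1\mu X$ and $\frac1\mu X'$ have
multiplicity at most one everywhere. So the pairs $(\P^n,\frac1\mu X)$ and
$(\P^n,\frac1\mu X')$ are canonical, \cite[Remark 1.3]{MP2}. Let $V$ be a
resolution of the Cremona transformation, and $X_V$ the common strict transform
of $X$ and $X'$. The section rings of $K_{\P^n}+\frac1\mu X$ and of
$K_{\P^n}+\frac1\mu X'$ both coincide with that of $K_V+\frac1\mu X_V$. The
first divisor is ample, therefore so is the second. Taking Proj, we conclude
that the transformation is an automorphism of $\P^n$.
\end{proof}

\begin{example}\label{ex:point}
Let $n\geq3$ and $d>n(n+1)$. Consider the hypersurface
$$X=\{x_n^{d-n}f_n+x_n^{d-n-1}f_{n+1}+\cdots+f_d=0\},$$
where $f_j$ is a general form of degree $j$ in $x_0,\dots,x_{n-1}$. Its only
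singularity is an ordinary $n$-fold point at $o=[0:\dots:0:1]$. This point is
normal and is not a rational singularity. By Proposition \ref{pro:NF} every
$X'$ as in Theorem \ref{th:main} has a point of multiplicity at least
$d/(n+1)>n$. A rational hypersurface singularity in $\A^n$ has multiplicity at
most $n-1$, so $X'$ is not normal.

In this case the normalisation can be made smooth. The blow up $P$ of $o$ is a
$\P^1$-bundle over $\P^{n-1}$, and the strict transform $X_P$ of $X$ is
smooth. It is finite over $\P^{n-1}$, because the $f_j$ have no common zero.
Let $Y_{n-1}\to\P^{n-1}$ be the tower of Example \ref{ex:flag} for a general
flag, and set $Y_n=P\times_{\P^{n-1}}Y_{n-1}$. The divisor
$D=X_P\times_{\P^{n-1}}Y_{n-1}$ is finite over $Y_{n-1}$, and it is smooth by
Kleiman's theorem, \cite{Kl}. By Theorem \ref{th:W} and Remark
\ref{rem:smooth}, the hypersurface $q(p^{-1}(D))$ is a Cremona transform of
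$X$ with smooth normalisation.
\end{example}

\begin{remark}\label{rem:open}
The quotient singularities in Theorem \ref{th:main} all come from Proposition
\ref{pro:tower}. A toroidal resolution of $Y_n$ removes them, but in general it
destroys the equidimensionality of $\pi_n$, on which the use of Lemma
\ref{lem:cut} depends. We do not know whether, for $n\geq4$, every
hypersurface has a Cremona transform with smooth normalisation. As in Example
\ref{ex:point}, it would be enough to find a tower in which the strict
transform of $X$ is smooth and finite over $Y_{n-1}$.
\end{remark}

\section{Base loci}

We conclude with what the construction says about birational maps themselves.
Let $\psi:\P^n\rat Z$ be a birational map to a projective variety. Fix a
projective embedding of $Z$ and write $\psi$ by forms without common factor.
They generate the base ideal $\mathfrak b_\psi\subset\O_{\P^n}$, and we denote
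by $\overline{\mathfrak b}_\psi$ its integral closure. The \emph{total
transform} of a point of $\P^n$ is the fibre of the graph of $\psi$ over it.

\begin{definition}
The map $\psi$ is \emph{thin} if the total transform of every point has
dimension at most one, and $\overline{\mathfrak b}_\psi$ either is trivial or
defines a Cohen--Macaulay scheme of pure codimension two.
\end{definition}

\begin{theorem}\label{th:cm}
\begin{itemize}
\item[i)] Every rational projective variety $Z$ of dimension $n$ admits a thin
birational map $\P^n\rat Z$.
\item[ii)] Every Cremona transformation of $\P^n$ can be written as
$\chi\circ\psi^{-1}$, where $\chi$ and $\psi$ are thin Cremona transformations.
\end{itemize}
\end{theorem}

Both statements follow from the next lemma.

\begin{lemma}\label{lem:thin}
Let $W$ be a projective variety with rational singularities. Let $q:W\to\P^n$
be a birational morphism with fibres of dimension at most one, and let
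$g:W\to Z$ be any birational morphism onto a projective variety. Then
$\psi=g\circ q^{-1}$ is thin.
\end{lemma}

\begin{proof}
The total transform of $x$ is $g(q^{-1}(x))$, so it has dimension at most one.
Since $\psi\circ q$ is a morphism, we have $\mathfrak b_\psi\cdot\O_W=\O_W(-E)$
for an effective Cartier divisor $E$. Since $W$ is normal,
$q_*\O_W(-E)=\overline{\mathfrak b}_\psi$.

The singularities of $W$ are rational, so $R^1q_*\O_W=0$. By the bound on the
fibres, $R^jq_*$ vanishes on coherent sheaves for $j\geq2$. Locally over $\P^n$
the sheaf $\O_W(-E)$ is a quotient of a sum of copies of $\O_W$. Hence
$R^1q_*\O_W(-E)=0$, that is $Rq_*\O_W(-E)=\overline{\mathfrak b}_\psi$. As $W$ is
Cohen--Macaulay, Grothendieck duality gives
$$\mathcal{E}xt^j(\overline{\mathfrak b}_\psi,\omega_{\P^n})
=R^jq_*\big(\omega_W(E)\big)=0\qquad\mbox{for }j\geq2.$$
Thus $\overline{\mathfrak b}_\psi$ has projective dimension at most one at every
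point, and $\O_{\P^n}/\overline{\mathfrak b}_\psi$ has projective dimension at
most two. Its support has codimension at least two. By the
Auslander--Buchsbaum formula it is either zero or Cohen--Macaulay of pure
codimension two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cm}]
Let $Z$ be a rational projective variety. Apply Proposition \ref{pro:tower} to
the graph of a birational map $Z\rat(\P^1)^n$, and then Theorem \ref{th:W} with
$D$ empty. We get a variety $W$ with quotient singularities, a birational
morphism $g:W\to Z$, and a birational morphism $q:W\to\P^n$ with fibres of
dimension at most one. Lemma \ref{lem:thin} gives i).

For ii) let $Z$ be the graph of the given transformation $\varphi$, with
projections $p_1$ and $p_2$ onto $\P^n$. By Lemma \ref{lem:thin} the maps
$$\psi=p_1\circ g\circ q^{-1},\qquad\chi=p_2\circ g\circ q^{-1}$$
are thin, and $\varphi=\chi\circ\psi^{-1}$.
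\end{proof}

\end{document}
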